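\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Not}[Thm]{Notation}
\newtheorem{Rem}[Thm]{Remark}
\renewcommand{\qedsymbol}{$\boxtimes$}

\newcommand{\ten}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\SUqt}{\mathrm{SU}_q(2)}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\title{A short proof of convergence to the boundary for random walks on discrete quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
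\maketitle

\begin{abstract}
We give a short proof of Jordans' theorem that random walks on $\widehat{\SUqt}$ converge to the boundary, and we remove its moment condition. The proof uses neither the identification of the Martin boundary nor Clebsch--Gordan coefficients. It applies to every generating and transient probability measure on the irreducible representations of a compact quantum group, and so proves the conjecture of Neshveyev and Tuset on convergence to the boundary.
\end{abstract}

\section{Introduction}
Where does a transient Markov chain go, and what does its destination tell us about harmonic functions? Doob \cite{Doob59} and Hunt \cite{Hunt60} answered both questions. The Martin kernel has a limit along almost every path, and this limit is the kernel of a Poisson formula for bounded harmonic functions.

For discrete quantum groups the Poisson boundary is due to Izumi \cite{Izumi02} and the Martin boundary to Neshveyev and Tuset \cite{NT04}. The latter authors conjectured a quantum version of the Doob--Hunt theorem in \cite{NT03}. Jordans \cite[Thm.\ 3.1]{Jordans17} proved it for $\widehat{\SUqt}$, $0<q<1$, when the step distribution $\mu$ charges a non-integral spin and satisfies $\sum_t\mu(t)(1+q^2)^{2t}<\infty$. He also transferred the result to monoidally equivalent quantum groups. His proof starts from the identification of the Martin boundary with the Podle\'s sphere in \cite{NT04}. It then estimates the increments of three generators of the sphere by means of Clebsch--Gordan coefficients. Related work on the free orthogonal and free unitary quantum groups \cite{VV07,VVV08,MN19} also rests on explicit models of the boundary. To our knowledge the general conjecture has remained open; see the introduction of \cite{MN19}.

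In this paper we prove the conjecture without computing any boundary. The usual classical proof reverses the chain at a last exit time and counts downcrossings, a procedure with no evident noncommutative counterpart. We keep only the last exit probabilities of the classical chain on the centre and use them as weights. Against such weights, the adjoint relation for the Green kernel shows that a Martin kernel cannot be distinguished from a certain harmonic element. If the two stayed apart along the walk, then weights carried by the set where they differ would distinguish them.

The ingredients have earlier sources. The martingale picture of harmonic elements is Izumi's, and the adjoint relation comes from \cite{NT04}. Equilibrium potentials and second moment bounds for additive functionals belong to classical potential theory, see \cite{KSK76,Revuz84}. Testing a boundary limit against potentials of the exceptional set is in the spirit of the fine limit theorems of Na\"im \cite{Naim57} and Doob.

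\bigskip
Section \ref{sec_prelim} fixes notation and proves the adjoint relation. Section \ref{sec_convergence} contains the proof of the conjecture. In Section \ref{sec_SUq2} we read off Jordans' theorem and the invariance under monoidal equivalence.

\section{Preliminaries}\label{sec_prelim}
\subsection{Compact and discrete quantum groups}
Our conventions are those of \cite{NT04,Jordans17}, and the facts in this subsection can be found in \cite[\S1]{NT04} unless another source is given. Let $G$ be a compact quantum group and $\Irr(G)$ the set of classes of its irreducible representations $U_s$, acting on spaces $\Hcal_s$. We write $0$ for the trivial class, $\bar s$ for the conjugate of $s$, and $m_{r,s}^t$ for the multiplicity of $U_t$ in $U_r\times U_s$.

The von Neumann algebra $l^\infty(\hat G)$ is the $l^\infty$-direct sum of the blocks $B(\Hcal_s)$, and $c_{00}(\hat G)$ is their algebraic direct sum. Let $\pi_s$ be the projection onto the block $B(\Hcal_s)$ and $I_s$ the unit of this block. Central elements are regarded as functions on $\Irr(G)$. On bounded sets, weak$^*$ convergence is convergence in each block.

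The comultiplication is $\hat\Delta$ and the counit is $\hat\eps=\pi_0$. The antipode $\hat S$ restricts to anti-isomorphisms $B(\Hcal_{\bar s})\to B(\Hcal_s)$. The Woronowicz character $\rho\in\prod_sB(\Hcal_s)$ is positive and invertible, with $\hat\Delta(\rho)=\rho\ten\rho$ and $\hat S(\rho)=\rho^{-1}$. The quantum dimensions are $d_s=d_{\bar s}=\Tr\pi_s(\rho^{\pm1})$. Put
\[
\varphi_s(x):=d_s^{-1}\Tr\pi_s(x\rho^{-1}),\qquad \hat\psi:=\sum_sd_s^2\varphi_s,\qquad \hat\phi:=\hat\psi(\,\cdot\,\rho^2).
\]
Each $\varphi_s$ is a state which is faithful on its block, and the product $\varphi_r\varphi_s:=(\varphi_r\ten\varphi_s)\hat\Delta$ equals $\sum_tm_{r,s}^t\frac{d_t}{d_rd_s}\varphi_t$. The weights $\hat\psi$ and $\hat\phi$ are the right and left Haar weights. Strong left invariance \cite[\S5]{KV00} states that
\begin{equation}\label{eq_strong}
\hat S\big((\iota\ten\hat\phi)(\hat\Delta(a)(1\ten b))\big)=(\iota\ten\hat\phi)\big((1\ten a)\hat\Delta(b)\big),\qquad a,b\in c_{00}(\hat G).
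\end{equation}

\subsection{Noncommutative random walks}
Let $\mu$ be a probability measure on $\Irr(G)$ and put $\bar\mu(s):=\mu(\bar s)$. Write
\[
\varphi:=\sum_s\mu(s)\varphi_s,\qquad P_\mu:=(\varphi\ten\iota)\hat\Delta.
\]
The map $P_\mu$ is normal, unital and completely positive. Its fixed points are the \emph{harmonic} elements, and they form the space $H^\infty(\hat G,\mu)$. It preserves the centre \cite[Prop.\ 2.1]{NT04}, where it is the transition operator of a Markov chain $(Z_n)_{n\geq0}$ on $\Irr(G)$ with kernel
\begin{equation}\label{eq_kernel}
p_\mu(s,t)=\sum_r\mu(r)\,m_{r,s}^t\frac{d_t}{d_rd_s}.
\end{equation}
We use $\Prob_s$ and $\Exp_s$ for this chain started at $s$. With $\varphi^0:=\hat\eps$, the convolution powers of $\varphi$ are
\begin{equation}\label{eq_powers}
\varphi^n=\hat\eps P_\mu^n=\sum_sp_\mu^n(0,s)\varphi_s,\qquad n\geq0.
\end{equation}

\begin{Def}[\cite{NT04}]
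The measure $\mu$ is \emph{generating} if every $s$ satisfies $p_\mu^n(0,s)>0$ for some $n$. It is \emph{transient} if $\sum_np_\mu^n(s,t)<\infty$ for all $s,t$. If $\mu$ has both properties, then so does $\bar\mu$, and the \emph{Green kernel} and \emph{Martin kernel} are defined for $x\in c_{00}(\hat G)$ by
\[
G_\mu(x):=\sum_{n\geq0}P_\mu^n(x),\qquad K_{\bar\mu}(x):=G_{\bar\mu}(x)g^{-1},\quad\text{where } g:=G_{\bar\mu}(I_0).
\]
\end{Def}

The series converge in each block, and $g$ is a strictly positive function on $\Irr(G)$. The element $K_{\bar\mu}(x)$ is bounded: a positive $x\in c_{00}(\hat G)$ is dominated by some $C\sum_{n<N}P_{\bar\mu}^n(I_0)$, and then $0\leq K_{\bar\mu}(x)\leq CN$.

From now on $\mu$ is generating and transient, unless stated otherwise. In particular $\Irr(G)$ is countable, and the chain almost surely visits each finite set only finitely often.

\begin{Lem}[cf.\ {\cite[\S2]{NT04}}]\label{lem_adjoint}
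For $x,y\in c_{00}(\hat G)$ we have $\hat\psi(xG_\mu(y))=\hat\psi(G_{\bar\mu}(x)y)$. In particular $\hat\eps(G_\mu(y))=\hat\psi(gy)$.
\end{Lem}
\begin{proof}
Put $c:=(\iota\ten\hat\psi)(\hat\Delta(x)(1\ten y))$. With $a=x$ and $b=y\rho^{-2}$, identity \eqref{eq_strong} becomes $(\iota\ten\hat\psi)((1\ten x)\hat\Delta(y))=\hat S(c)\rho^2$. Applying $\varphi_r$ and using $\Tr\pi_r\hat S=\Tr\pi_{\bar r}$, we get
\[
\hat\psi(xP_{\delta_r}(y))=d_r^{-1}\Tr\pi_r\big(\hat S(\rho^{-1}c)\big)=\varphi_{\bar r}(c)=\hat\psi(P_{\delta_{\bar r}}(x)y).
\]
Average over $r$ with the weights $p_\mu^n(0,r)=p_{\bar\mu}^n(0,\bar r)$. This gives $\hat\psi(xP_\mu^n(y))=\hat\psi(P_{\bar\mu}^n(x)y)$, and we sum over $n$. The last assertion is the case $x=I_0$.
\end{proof}

\subsection{Infinite tensor products and regular elements}
Let $M:=\bigotimes_{-\infty}^{-1}(l^\infty(\hat G),\varphi)$ act on the GNS space of the product state $\varphi^\infty$, with cyclic vector $\Omega$. Inner products are antilinear in the first variable. Since $\varphi$ has central support, $\Omega$ is separating for $M$. Hence a bounded sequence $(a_n)$ in $M$ tends strongly to $0$ as soon as $\|a_n\Omega\|\to0$.

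Let $M_n$ be the subalgebra given by the legs $-n,\ldots,-1$, with $M_0=\mathbb{C}$, and let $E_n\colon M\to M_n$ be the $\varphi^\infty$-preserving conditional expectation. Define normal $*$-homomorphisms $j_n\colon l^\infty(\hat G)\to M_n$ by $j_0:=\hat\eps$ and $j_n(x):=\cdots\ten1\ten\hat\Delta^{n-1}(x)$ for $n\geq1$. Coassociativity gives
\begin{equation}\label{eq_Markov}
\varphi^\infty j_n=\varphi^n,\qquad E_nj_{n+l}=j_nP_\mu^l,\qquad n,l\geq0.
\end{equation}
So if $h$ is harmonic, then $(j_n(h))_n$ is a bounded martingale. By the martingale convergence theorem \cite[Lem.\ 3.4]{Izumi02} it has a strong$^*$ limit $\theta(h)\in M$, and
\begin{equation}\label{eq_theta}
E_n(\theta(h))=j_n(h),\qquad \varphi^\infty(\theta(h))=\hat\eps(h).
\end{equation}
The map $\theta$ is linear, unital and $*$-preserving. It is also injective. Indeed, $\theta(h)=0$ forces $\varphi^n(h^*h)=0$ for all $n$, and then $h=0$ by \eqref{eq_powers} because $\mu$ is generating.

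An element $x\in l^\infty(\hat G)$ is \emph{regular} if $(j_n(x))_n$ has a strong$^*$ limit $j_\infty(x)$. Regular elements form a C$^*$-algebra on which $j_\infty$ is a $*$-homomorphism. This algebra carries the state $\nu:=\lim_n\varphi^n=\varphi^\infty j_\infty$.

\begin{Def}[\cite{NT03,Jordans17}]\label{def_convergence}
The random walk defined by $\mu$ \emph{converges to the boundary} if for every $x\in c_{00}(\hat G)$:
\begin{enumerate}[label=(\roman*)]
\item $K_{\bar\mu}(x)$ is regular;
\item $\nu(K_{\bar\mu}(x)h)=\hat\psi(xh)$ for all $h\in H^\infty(\hat G,\mu)$.
\end{enumerate}
\end{Def}

\section{Convergence to the boundary}\label{sec_convergence}
\begin{Thm}\label{thm_main}
Let $G$ be a compact quantum group and $\mu$ a generating and transient probability measure on $\Irr(G)$. Then the random walk on $\hat G$ defined by $\mu$ converges to the boundary.
\end{Thm}

The proof is given in Subsection \ref{subsec_regularity}, after one preparatory proposition.

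\subsection{Limits of potentials}
\begin{Not}
For a finite set $F\subset\Irr(G)$ put
\[
w_F(s):=\Prob_s(Z_0\in F\text{ and }Z_n\notin F\text{ for all }n\geq1).
\]
This function is supported in $F$. By the Markov property, $P_\mu^n(w_F)(s)$ is the probability that the chain started at $s$ makes its last visit to $F$ at time $n$. Transience therefore gives
\begin{equation}\label{eq_lastexit}
G_\mu(w_F)(s)=\Prob_s(Z_n\in F\text{ for some }n\geq0)\leq1.
\end{equation}
Since $w_F$ is central and positive, $y\mapsto G_\mu(w_Fy)$ is a completely positive map on $l^\infty(\hat G)$. It is contractive by \eqref{eq_lastexit}.

Fix a free ultrafilter $\Ucal$ on $\mathbb{N}$. Call a sequence $(F_k)_k$ of finite sets \emph{admissible} if $w_{F_k}\to0$ pointwise. Its \emph{limit map} is the positive linear map on $l^\infty(\hat G)$ given by the weak$^*$ limit
\[
T(y):=\lim_{k\to\Ucal}G_\mu(w_{F_k}y).
\]
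\end{Not}

\begin{Prop}\label{prop_limit}
The limit map $T$ of an admissible sequence takes values in $H^\infty(\hat G,\mu)$. For $x\in c_{00}(\hat G)$, $y\in l^\infty(\hat G)$ and $h\in H^\infty(\hat G,\mu)$ it satisfies:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\hat\eps\big(T(K_{\bar\mu}(x)y)\big)=\hat\psi(xT(y))$;
\item $\theta(T(hy))=\theta(h)\theta(T(y))$ and $\theta(T(yh))=\theta(T(y))\theta(h)$.
\end{enumerate}
\end{Prop}
\begin{proof}
Write $w_k:=w_{F_k}$. We have $(\iota-P_\mu)G_\mu(w_ky)=w_ky$, which tends to $0$ weak$^*$. As $P_\mu$ is normal, $T(y)$ is harmonic.

(i) The elements $g$ and $w_k$ are central, so two applications of Lemma \ref{lem_adjoint} give
\[
\hat\eps\big(G_\mu(w_kK_{\bar\mu}(x)y)\big)=\hat\psi\big(gw_kK_{\bar\mu}(x)y\big)=\hat\psi\big(G_{\bar\mu}(x)w_ky\big)=\hat\psi\big(xG_\mu(w_ky)\big).
\]
Now let $k\to\Ucal$.

(ii) Fix $k$ for the moment and put $\xi_m:=j_m(w_ky)\Omega$. By complete positivity, $\pi_s(P_\mu^l(w_ky))$ has norm at most $\|y\|\,P_\mu^l(w_k)(s)$. Hence \eqref{eq_Markov} and \eqref{eq_powers} give
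\[
|\langle\xi_m,\xi_{m+l}\rangle|=\big|\varphi^m\big(w_ky^*P_\mu^l(w_ky)\big)\big|\leq\|y\|^2\varphi^m\big(w_kP_\mu^l(w_k)\big),\qquad m,l\geq0.
\]
Sum first over $l$ and then over $m$, using \eqref{eq_lastexit} each time. We obtain
\[
\sum_{m,m'\geq0}|\langle\xi_m,\xi_{m'}\rangle|\leq2\|y\|^2\sum_{m\geq0}\varphi^m(w_k)=2\|y\|^2G_\mu(w_k)(0)\leq2\|y\|^2.
\]
So the series $S_k(y):=\sum_{m\geq0}j_m(w_ky)\Omega$ converges in norm, and $\|S_k(y)\|\leq\sqrt2\,\|y\|$ for all $k$.

Let $a\in M_n$. For each fixed $m$ the vector $j_m(w_ky)\Omega$ tends to $0$ as $k\to\infty$, so the terms with $m<n$ do not affect limits in $k$. Applying $E_n$ to the other terms, we find
\[
\lim_{k\to\Ucal}\langle a\Omega,S_k(y)\rangle=\lim_{k\to\Ucal}\varphi^\infty\big(a^*j_n(G_\mu(w_ky))\big)=\varphi^\infty\big(a^*j_n(T(y))\big)=\langle a\Omega,\theta(T(y))\Omega\rangle.
\]
The vectors $a\Omega$ with $a\in\bigcup_nM_n$ are dense and $(S_k(y))_k$ is bounded. Thus for every $y$
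\begin{equation}\label{eq_weak}
S_k(y)\to\theta(T(y))\Omega\quad\text{weakly as }k\to\Ucal.
\end{equation}

For $a\in M_n$ and $m\geq n$, identity \eqref{eq_theta} gives $E_m\big(a^*\theta(h)j_m(w_ky)\big)=a^*j_m(w_khy)$. The series for $\langle a\Omega,\theta(h)S_k(y)\rangle$ and $\langle a\Omega,S_k(hy)\rangle$ therefore agree from the index $n$ on, and their difference tends to $0$ as $k\to\infty$. By \eqref{eq_weak} we conclude that $\theta(h)\theta(T(y))\Omega=\theta(T(hy))\Omega$. Since $\Omega$ is separating, this is the first identity in (ii). The second follows by taking adjoints.
\end{proof}

\subsection{Regularity}\label{subsec_regularity}
\begin{proof}[Proof of Theorem \ref{thm_main}]
Fix $x\in c_{00}(\hat G)$.

\emph{Step 1: a harmonic element.} Choose finite sets $F_k$ increasing to $\Irr(G)$. They form an admissible sequence, because $w_{F_k}(s)\leq\Prob_s(Z_1\notin F_k)\to0$. Let $T_0$ be its limit map. By \eqref{eq_lastexit} we have $T_0(1)=1$. So Proposition \ref{prop_limit}(ii) and the injectivity of $\theta$ show that $T_0(h)=h$ for harmonic $h$. Put $h_x:=T_0(K_{\bar\mu}(x))$. By parts (ii) and (i) of the proposition, every harmonic $h$ satisfies
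\begin{equation}\label{eq_Poisson}
\varphi^\infty\big(\theta(h_x)\theta(h)\big)=\hat\eps\big(T_0(K_{\bar\mu}(x)h)\big)=\hat\psi(xh).
\end{equation}

\emph{Step 2: no limit map detects the difference $b:=K_{\bar\mu}(x)-h_x$.} Let $T$ be the limit map of any admissible sequence. Proposition \ref{prop_limit}, together with \eqref{eq_Poisson} for $h=T(b^*)$, gives
\begin{equation}\label{eq_null}
\hat\eps\big(T(bb^*)\big)=\hat\psi\big(xT(b^*)\big)-\varphi^\infty\big(\theta(h_x)\theta(T(b^*))\big)=0.
\end{equation}

\emph{Step 3: the difference vanishes along the walk.} Consider the bounded function $f(s):=\varphi_s(bb^*)\geq0$. We claim that $f(Z_n)\to0$ almost surely under $\Prob_0$. If not, there is a $\delta>0$ such that $B:=\{s:f(s)\geq\delta\}$ is visited infinitely often with probability greater than $\delta$. By transience, for every finite set $C$ the chain hits $B\setminus C$ with probability greater than $\delta$. The same is then true of some finite subset of $B\setminus C$.

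Inductively we obtain pairwise disjoint finite sets $F'_k\subset B$, each of which is hit with probability greater than $\delta$. Disjointness makes the sequence $(F'_k)_k$ admissible. By \eqref{eq_powers} and \eqref{eq_lastexit},
\[
\hat\eps\big(G_\mu(w_{F'_k}bb^*)\big)=\sum_{n\geq0}\Exp_0\big[w_{F'_k}(Z_n)f(Z_n)\big]\geq\delta\,G_\mu(w_{F'_k})(0)>\delta^2.
\]
Letting $k\to\Ucal$ contradicts \eqref{eq_null}, and the claim is proved.

\emph{Step 4: conclusion.} By bounded convergence,
\[
\|j_n(b)^*\Omega\|^2=\varphi^n(bb^*)=\Exp_0[f(Z_n)]\to0.
\]
Since $b^*=K_{\bar\mu}(x^*)-h_{x^*}$, the same argument for $x^*$ gives $\|j_n(b)\Omega\|\to0$. So $j_n(b)\to0$ in the strong$^*$ topology. This means that $K_{\bar\mu}(x)$ is regular, with $j_\infty(K_{\bar\mu}(x))=\theta(h_x)$. Finally, for harmonic $h$, identity \eqref{eq_Poisson} yields
\[
\nu(K_{\bar\mu}(x)h)=\varphi^\infty\big(\theta(h_x)\theta(h)\big)=\hat\psi(xh).\qedhere
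\]
\end{proof}

\begin{Rem}
By \cite[Thm.\ 6.2]{NT03}, convergence to the boundary implies that the Poisson boundary is isomorphic to the von Neumann algebra generated by the Martin boundary in the GNS representation of $\nu$. This identification therefore holds for every generating and transient $\mu$.
\end{Rem}

\section{Convergence to the boundary for \texorpdfstring{$\SUqt$}{SUq(2)}}\label{sec_SUq2}
Let $0<q<1$. Then $\Irr(\SUqt)=\frac12\mathbb{Z}_+$, with $\dim\Hcal_s=2s+1$ and $d_s=q^{-2s}+q^{-2s+2}+\cdots+q^{2s}$. The product $U_r\times U_s$ is the direct sum of the $U_t$ with $t=|r-s|,|r-s|+1,\ldots,r+s$. The following statement is \cite[Thm.\ 3.1]{Jordans17} without its moment condition.

\begin{Thm}\label{thm_SUq2}
Let $\mu$ be any probability measure on $\frac12\mathbb{Z}_+$ whose support is not contained in $\mathbb{Z}_+$. Then the random walk on $\widehat{\SUqt}$ defined by $\mu$ converges to the boundary.
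\end{Thm}
\begin{proof}
We check the two hypotheses of Theorem \ref{thm_main}. Take $r\in\supp(\mu)\setminus\mathbb{Z}_+$. The square of $U_r$ contains $U_0$ and $U_1$, so the tensor powers of $U_r$ contain all integral spins. A non-integral spin $t$ occurs in $U_r\times U_{r+t}$, and $r+t$ is integral. Thus $\mu$ is generating.

For transience we recall the argument of \cite[Thm.\ 2.6]{NT04}. Put $u(s):=(2s+1)/d_s$, so that $u(0)=1$ and $0<u(s)<1$ for $s\neq0$. By \eqref{eq_kernel} we have $P_\mu(u)=\lambda u$, where $\lambda:=\sum_s\mu(s)u(s)<1$. Hence $p_\mu^n(s,t)\leq\lambda^nu(s)/u(t)$, which is summable in $n$.
\end{proof}

\begin{Rem}
The kernel \eqref{eq_kernel} depends only on fusion multiplicities and quantum dimensions. Being generating and transient is therefore invariant under monoidal equivalence, and Theorem \ref{thm_main} contains the invariance of convergence to the boundary proved in \cite[\S4]{Jordans17}. The explicit estimates of \cite{Jordans17} also give an exponential rate of convergence for the generators of the Podle\'s sphere under the moment condition. Our argument gives no rate.
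\end{Rem}

\begin{thebibliography}{VVV08}

\bibitem[Doo59]{Doob59}
J.~L. Doob. Discrete potential theory and boundaries. \emph{J. Math. Mech.}, 8:433--458, 1959.

\bibitem[Hun60]{Hunt60}
G.~A. Hunt. Markoff chains and Martin boundaries. \emph{Illinois J. Math.}, 4:313--340, 1960.

\bibitem[Izu02]{Izumi02}
M.~Izumi. Non-commutative Poisson boundaries and compact quantum group actions. \emph{Adv. Math.}, 169(1):1--57, 2002.

\bibitem[Jor17]{Jordans17}
B.~P.~A. Jordans. Convergence to the boundary for random walks on discrete quantum groups and monoidal categories. \emph{M\"unster J. Math.}, 10, 2017. Numbering as in arXiv:1607.02414.

\bibitem[KSK76]{KSK76}
J.~G. Kemeny, J.~L. Snell, and A.~W. Knapp. \emph{Denumerable Markov chains}. Springer, second edition, 1976.

\bibitem[KV00]{KV00}
J.~Kustermans and S.~Vaes. Locally compact quantum groups. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 33(6):837--934, 2000.

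\bibitem[MN19]{MN19}
S.~Malacarne and S.~Neshveyev. Martin boundaries of the duals of free unitary quantum groups. \emph{Compos. Math.}, 155, 2019. arXiv:1805.09552.

\bibitem[Na\"i57]{Naim57}
L.~Na\"im. Sur le r\^ole de la fronti\`ere de R.~S.~Martin dans la th\'eorie du potentiel. \emph{Ann. Inst. Fourier}, 7:183--281, 1957.

\bibitem[NT03]{NT03}
S.~Neshveyev and L.~Tuset. Quantum random walks and their boundaries. \emph{RIMS K\^oky\^uroku}, 1332:57--70, 2003.

\bibitem[NT04]{NT04}
S.~Neshveyev and L.~Tuset. The Martin boundary of a discrete quantum group. \emph{J. Reine Angew. Math.}, 568:23--70, 2004.

\bibitem[Rev84]{Revuz84}
D.~Revuz. \emph{Markov chains}. North-Holland, second edition, 1984.

\bibitem[VV07]{VV07}
S.~Vaes and R.~Vergnioux. The boundary of universal discrete quantum groups, exactness, and factoriality. \emph{Duke Math. J.}, 140(1):35--84, 2007.

\bibitem[VVV08]{VVV08}
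S.~Vaes and N.~Vander~Vennet. Identification of the Poisson and Martin boundaries of orthogonal discrete quantum groups. \emph{J. Inst. Math. Jussieu}, 7(2):391--412, 2008.

\end{thebibliography}
\end{document}
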